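# The Complexity of Online Bribery under Natural Election Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

In online bribery, ballots arrive one at a time, and a briber who cannot see the later ballots must decide on the spot whether to buy each one. Hemaspaandra, Hemaspaandra, and Rothe showed that this problem can be PSPACE-complete, and $\Pi^p_{2k+1}$-complete when at most $k$ bribes are allowed. Their election systems were built for that purpose.

We prove that both bounds are attained by single transferable vote (STV), in every variant that has prices or weights. In the remaining variant, no anonymous system with a polynomial-time winner problem goes above $\Pi^p_2$, and STV attains that bound too. We also determine the exact complexity of online bribery for every scoring vector. Weighted Borda is PSPACE-complete with three candidates. So is priced, weighted Veto, which had been conjectured to be $\Delta^p_2$-complete.

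## 1 Introduction

Most work on bribery in elections lets the briber inspect all the ballots before spending anything. A roll-call vote offers no such opportunity. A lobbyist at a shareholders' meeting may know the order of the roll and everyone's holdings, and yet learn each shareholder's intention only as that shareholder is called. Money spent early is then unavailable when a more dangerous ballot appears.

Hemaspaandra, Hemaspaandra, and Rothe [HHR19, HHR22] formalized this as *online bribery*. Their main theorem [HHR19, Theorem 4.5] says that each variant of the problem is PSPACE-complete for some election system with a polynomial-time winner problem. It also gives $\Pi^p_{2k+1}$-completeness when the number of bribes is fixed at $k$. Those systems are artificial. For natural systems, their strongest lower bound is $\mathrm{P}^{\mathrm{NP}[1]}$-hardness.

Is the high complexity confined to artificial systems? We show that it is not. The results are organized as follows.

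1. Sections 4.1 and 4.2 give upper bounds. Besides recalling the known ones, they identify two obstacles to hardness. With neither prices nor weights, anonymous systems stay within $\Pi^p_2$. With boundedly many candidates and bribes, all systems stay within coNP.

2. Section 4.3 proves our main theorem: STV attains, in every variant, the highest complexity available to an anonymous system.

   The difficulty is that an anonymous system sees neither who cast a ballot nor when it was cast. Either player might therefore cancel the other's moves or play out of turn. We construct elections in which neither tactic pays, without using any extra moves.

3. Section 5 replaces the known P versus NP-hard dichotomy for scoring vectors with an exact classification. It also shows that weighted Borda attains the $\Pi^p_{2k+1}$ bound for every $k$. The classification refutes a conjecture of [HHR19] about Veto, and the upper bound stated with it, unless $\mathrm{PSPACE}=\Delta^p_2$.

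## 2 Related Work

The complexity of bribery was first studied by Faliszewski, Hemaspaandra, and Hemaspaandra [FHH09]. The closest work to ours is [HHR19], with its full version [HHR22], and the earlier paper on online manipulation [HHR14]. The latter also obtains PSPACE-completeness from an artificial system. It proves a $\Delta^p_2$-completeness result for Veto that we will use.

Recent PSPACE-completeness results in voting concern other questions. Cleveland, de Keijzer, and Polukarov [CKP26] treat equilibria of sequential primaries, and Elkind [Elk26] treats equilibria of sequential Plurality with restricted ballots. Dickey, Psomas, and Terzoglou [DPT26] show that finding the Stable Voting winner is itself PSPACE-complete. We know of no earlier PSPACE-hardness result for online bribery under a natural system whose winner problem is easy.

Our proofs draw on several existing ideas. Bartholdi and Orlin [BO91] let one STV ballot decide a series of near-ties. Csar et al. [CLPS17] showed that STV with fixed tie-breaking is P-complete, and so can evaluate circuits. Enforcing an order of play in a formula game that lacks one goes back to Schaefer [Sch78].

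Packing equations into the digits of large numbers is the standard Subset Sum technique. Two-player versions appear in [Wol02, FJ13, GJOW26]. Arranging score differences with auxiliary voters is also standard; see [HH07].

## 3 Preliminaries

### 3.1 Basics

Hardness is with respect to polynomial-time many-one reductions. We write $\Delta^p_2=\mathrm{P}^{\mathrm{NP}}$, and $\mathrm{P}^{\mathrm{NP}[1]}$ for its one-query restriction. We reduce from formulas

$$\Phi=\forall x_1\,\exists x_2\,\forall x_3\cdots Qx_n\ \varphi(x_1,\dots,x_n),\qquad x_t\in\{0,1\}^N.$$

Deciding the truth of $\Phi$ is $\Pi^p_n$-complete for each fixed $n\ge1$. It is PSPACE-complete when $n$ is part of the input, even for odd $n$ and $N=1$ [Sto76, Wra76]. In every reduction from $\Phi$, the briber is the existential player.

Ballots are total orders of the candidates, and a ballot of weight $w$ counts as $w$ copies. A system is *anonymous* if its winners depend only on the candidates and the multiset of ballots.

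In *STV*, each ballot counts for its highest-ranked remaining candidate. The candidate with the lowest count is eliminated, and this repeats until one candidate remains. Ties are broken by eliminating the lexicographically least name. This system is anonymous and has a polynomial-time winner problem, with or without weights.

A *scoring vector* $\alpha=(\alpha_1,\dots,\alpha_m)$ consists of integers $\alpha_1\ge\dots\ge\alpha_m\ge0$. A ballot gives $\alpha_i$ points to its $i$th candidate, and the candidates with the most points win. Plurality uses $(1,0,\dots,0)$, Veto uses $(1,\dots,1,0)$, and Borda uses $(m-1,\dots,1,0)$.

### 3.2 Online Bribery in Sequential Elections

We use the model of [HHR19]. An instance lists the candidates and the voters in voting order, with any weights and prices, which are nonnegative integers in binary. It gives the ballots of the past voters, says which of them were bribed, and gives the ballot announced by the current voter $u$. It also contains the briber's preference order $\sigma$, a candidate $d$, and a limit on the number of bribes or on their total price. Past bribes count toward the limit.

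The briber either lets $u$'s ballot stand, or pays and replaces it with any ballot. An *adversary* then announces the next voter's ballot, the briber has the same choice, and so on. The question is whether the briber has a winning strategy.

In the *constructive* problem, the candidates $x\ge_\sigma d$ are *desired*, and the briber needs some winner to be desired. In the *destructive* problem, the candidates $x>_\sigma d$ are desired, and she needs every winner to be desired.

Each of these problems has a *plain* (unpriced, unweighted) variant, a *priced* one, a *weighted* one, and a *priced, weighted* one. The $[k]$ *version* of a problem allows at most $k$ bribes, where $k$ is a fixed constant. An unpriced problem reduces to its priced counterpart by setting all prices to 1.

## 4 General Upper Bounds and Matching Lower Bounds

### 4.1 The General Upper Bounds

The first part of the next theorem is [HHR19, Theorems 4.1 and 4.4]. We include a short proof because it also yields the second part.

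**Theorem 4.1.** *Consider a system whose winner problem is in P (with weights, for the weighted variants).*

1. *Each online bribery problem is in PSPACE, and its $[k]$ version is in $\Pi^p_{2k+1}$.*
2. *If the number of candidates is bounded by a constant, each $[k]$ version is in coNP.*

*Proof.* The game has polynomial length, which gives the PSPACE bound.

Until the briber next intervenes, a strategy of the adversary is just a list of announcements. So the briber wins a position exactly if, for every such list (respecting $u$'s given ballot), one of the following holds:

- Letting all the announcements stand meets her goal.
- There is a legal first bribe, consisting of a voter and a ballot, that leads to a position she wins.

With no bribes left this is a coNP condition, and each further bribe prefixes it with $\forall\exists$. With boundedly many candidates there are only polynomially many first bribes. Since coNP is closed under polynomial-size disjunctions and universal quantification, part 2 follows by induction on $k$. ∎

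### 4.2 The Upper Bound for Anonymous Systems

Observation 5.2 of [HHR19] says that in the plain problem one may as well bribe the last voters. We prove this for anonymous systems and draw a consequence.

**Proposition 4.2.** *Consider a plain instance for an anonymous system, with $n$ voters after $u$ and $j\le n$ bribes left. The briber wins if and only if*

$(*)$ *for every $n-j$ ballots there are $j$ ballots such that these $n$ ballots, together with the past ballots and $u$'s announced ballot, meet her goal.*

*Hence, if the winner problem is in P, the plain problems and their $[k]$ versions are in $\Pi^p_2$.*

*Proof.* If $(*)$ holds, she bribes the last $j$ voters.

Suppose $b_1,\dots,b_{n-j}$ witness that $(*)$ fails, and let $b_0$ be $u$'s ballot. The adversary announces $b_0$ until it is allowed to stand, then $b_1$ until it is allowed to stand, and so on. At least $n+1-j$ of the $n+1$ voters go unbribed, so all of $b_0,\dots,b_{n-j}$ are cast. No choice of the other $j$ ballots meets the goal.

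Condition $(*)$ is in $\Pi^p_2$. If $j>n$, the briber can buy all the remaining ballots, and the question is in NP. ∎

A remark after Theorem 4.5 of [HHR19] says that the systems constructed there can be made anonymous. With anonymity as defined here, this cannot extend to the plain PSPACE- and $\Pi^p_{2k+1}$-hardness results ($k\geq 1$) unless the polynomial hierarchy collapses.

### 4.3 Matching Lower Bounds

**Theorem 4.3.** *The following hold for STV, in both the constructive and the destructive case.*

1. *The priced problem, the weighted problem, and the priced, weighted problem are PSPACE-complete.*
2. *For every $k\ge0$, their $[k]$ versions are $\Pi^p_{2k+1}$-complete.*
3. *The plain problem is $\Pi^p_2$-complete, as is its $[k]$ version for every $k\ge1$. Its $[0]$ version is coNP-complete.*

*The weighted lower bounds use only the weights 0, 1, and 2.*

The proof has two ingredients. First we show that STV can collect signals from the voters and apply an arbitrary circuit to them, in such a way that no voter can cancel another's signal. Then we design a circuit that punishes playing out of turn.

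#### 4.3.1 A Result about STV

**Lemma 4.4.** *Suppose we are given $n\geq 1$ "late" voters with positive weights summing to $\omega$, and an integer $0\le\theta\le\omega$. Suppose we are also given disjoint sets $\mathcal S_1,\dots,\mathcal S_N$ of "signals" and a circuit $F$ that takes subsets $S_j\subseteq\mathcal S_j$ as input.*

*In time polynomial in $\omega$ and the size of these data, we can construct a list of unit-weight "base" ballots over a candidate set containing the signals and two further candidates $h$ and $p$. However the late voters vote, each of them "sends" at most one signal from each $\mathcal S_j$, and the following hold.*

*(a) The only member of $\mathcal S_j$ that a voter can send is the one it ranks highest.*

*(b) A voter whose ballot begins $s_1>\dots>s_N$ or $h>s_1>\dots>s_N$, where $s_j\in\mathcal S_j$, sends all of $s_1,\dots,s_N$.*

*(c) Let $S_j$ be the set of signals sent from $\mathcal S_j$. Then $p$ wins if and only if $F(S_1,\dots,S_N)=1$ and the late voters who rank $h$ first have total weight at least $\theta$.*

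*Proof.* Treat $h$ as a signal, with $\mathcal S_0=\{h\}$. Put $\theta_0=\theta$, and $\theta_j=1$ for $j\ge1$. Build a NAND circuit, with an input gate $g_s$ for each signal $s$, that computes $g_h\wedge F$.

*Candidates.* The candidates are the signals, $n+1$ *rivals* for each signal, the gates, some *reserves*, and a sink $z$. The output gate is $p$. Choose the names so that ties eliminate rivals before signals.

Draw an arc from each signal $s$ to each of its rivals, and from each of those rivals to $g_s$. Also draw an arc along each wire of the circuit.

Place the candidates other than $z$ into *slots* $0,\dots,L$. For $j\le N$, slot $j$ holds $\mathcal S_j$ and its rivals. Then each gate has its own slot, in topological order, with $p$ last. Slot $L$ holds the reserves.

*Base ballots.* Let

$$\delta=2\omega+1,\qquad M=(L+1)\delta,\qquad \Lambda=\omega+M\cdot(\text{number of arcs}),\qquad \lambda_i=\Lambda+i\delta.$$

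- A signal in slot $i$ is ranked first on $\lambda_i-\theta_i$ ballots. Any other candidate in a slot $i<L$ is ranked first on $\lambda_i$ ballots.
- Among the ballots ranking such a candidate $x$ first, $M$ begin $x>x'>z$ for each arc $x\to x'$. The rest begin $x>z$.
- Each reserve $x$ is ranked first on $\lambda_L$ ballots, all beginning $x>p>z$.
- The sink is ranked first on $\Lambda+M$ ballots.

Complete these ballots arbitrarily. Use enough reserves that their ballots form a strict majority of the total weight, including the late voters. The construction has polynomial size.

*Order of elimination.* Call a remaining candidate *protected* if it is $z$ or has an eliminated in-neighbor. We claim that, as long as an unprotected candidate remains, each round eliminates an unprotected candidate from the least slot containing one.

Assume this has held so far. Then an unprotected candidate in slot $i$ holds only its own base ballots and some late ballots. (The reserves' ballots move only after $p$ is protected or gone.) Its count is therefore within $\omega$ of $\lambda_i$. A protected candidate has count at least $\Lambda-\omega+M>\lambda_L+\omega$. Since $\delta>2\omega$, the claim follows by induction.

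Signals have no in-neighbors, so each is eliminated during its own slot. Say that a late voter *sends* $s\in\mathcal S_j$ if its ballot counts for $s$ when slot $j$ begins. At that time all of $\mathcal S_j$ remains and all earlier signals are gone. This proves (a) and (b).

*Reading the signals.* Call $s\in\mathcal S_j$ *active* if its senders have total weight at least $\theta_j$. When slot $j$ begins, the inactive signals have counts below $\lambda_j$, and the rest of the slot has counts at least $\lambda_j$. Eliminating an inactive signal cannot help another signal of the slot: for $j\ge1$ it holds no late ballot, and for $j=0$ there is no other signal. So the inactive signals go first. Their rivals become protected, and their input gates stay unprotected.

Now let $s$ be active. While $s$ and all its $n+1$ rivals remain, some rival holds no late ballot. That rival has count exactly $\lambda_j$, so it would be eliminated ahead of $s$. Hence some rival of $s$ is eliminated before $s$ is, and $g_s$ becomes protected.

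*Evaluating the circuit.* We have shown that $g_s$ survives its slot exactly if $s$ is active. Any other gate survives its slot exactly if one of its in-neighbors was eliminated, which is the NAND rule. So $p$ survives its slot exactly under the condition in (c). If it survives, it collects the reserves' ballots, holds a strict majority, and wins. ∎

#### 4.3.2 A Result about the Order of Play

Given $\Phi$ with $n$ blocks, say that the adversary *owns* the odd numbers in $\{1,\dots,n\}$ and the briber owns the even ones.

**Lemma 4.5.** *From $\Phi$ we can compute in polynomial time sets $\mathcal S_j$ and a circuit $F$ with the following property. In the election of Lemma 4.4, let the late ballots be chosen in order, the $t$th by the owner of $t$.*

- *If $\Phi$ is true, the briber can force $F=1$ while always ranking $h$ first.*
- *If $\Phi$ is false, the adversary can force $F=0$ while never ranking $h$ first.*

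*Proof.* Let $\mathcal S_j$ consist of all tuples $(j,t,x,\nu,\eta)$ with $1\le t\le n$ and $x,\nu,\eta\in\{0,1\}$. We call $t$ the *stamp*, $\nu$ the *challenge*, and $\eta$ the *echo*.

The circuit outputs 1 for a win by the briber and 0 for a win by the adversary. It applies the first relevant rule below.

1. If some $S_j$ lacks an even stamp, the briber loses.
2. If some $S_j$ lacks an odd stamp, the adversary loses.
3. Otherwise, since $\|S_j\|\le n$, each $S_j$ has exactly one signal $(j,t,x_{t,j},\nu_{t,j},\eta_{t,j})$ for each $t$. Call $t\ge2$ *faulty* if $\eta_{t,j}\ne\nu_{t-1,j}$ for some $j$. If any stamp is faulty, the owner of the largest faulty stamp loses.
4. Otherwise, output $\varphi(x_1,\dots,x_n)$, where $x_t=(x_{t,1},\dots,x_{t,N})$.

Let X be the player with a winning strategy for $\Phi$, and let Y be the other. Say that a ballot *declares* its highest-ranked member of each $\mathcal S_j$.

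At an owned time $t$, X casts a ballot beginning $s_1>\dots>s_N$, preceded by $h$ if X is the briber. Each $s_j$ has stamp $t$, and its bits are chosen as follows.

- If Y has already declared a member of $\mathcal S_j$ with stamp $t-1$, the echo of $s_j$ copies that signal's challenge.
- If Y has already declared a member of $\mathcal S_j$ with stamp $t+1$, the challenge of $s_j$ differs from that signal's echo.
- If every ballot of Y so far has declared only signals stamped with that ballot's own time, the $x$-bits follow X's strategy for $\Phi$.

If several declarations qualify, X uses the first. Unspecified bits are 0.

By Lemma 4.4(b), none of X's stamps is missing, so X wins if rule 1 or 2 applies. Suppose neither applies. Then for each $j$, Y's voters all send their declared signals, and the stamps of those signals are a permutation of Y's times.

Call a stamp $t'$ of Y *early* if, for some $j$, it is sent by a voter before $t'$. By parity, that voter also precedes X's voter $t'-1$, whose challenge was then chosen to make $t'$ faulty. So every early stamp is faulty.

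Next suppose that X's stamp $t$ is faulty because of $\mathcal S_j$. Then stamp $t-1$ of $\mathcal S_j$ was sent after time $t$. Y has as many times below $t$ as stamps below $t$. So some voter of Y before $t$ sent a stamp $t'>t$, and this $t'$ is early and hence faulty.

Thus, if any stamp is faulty, the largest one belongs to Y, and X wins. If none is faulty, then none is early, so all the permutations are the identity. X has then followed the winning strategy for $\Phi$ and wins by rule 4. ∎

#### 4.3.3 The Lower Bounds Obtained from These Results

*Proof of Theorem 4.3.* Section 4.1 and Proposition 4.2 give the upper bounds.

For the lower bounds, use the election of Lemmas 4.4 and 4.5. The base ballots come first, and the late voters are the future voters. Let $p$ be the only desired candidate. STV has exactly one winner, so the constructive and destructive goals coincide.

For parts 1 and 2, take $n=2k+1$, where $k$ is respectively part of the input or fixed.

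*Priced case.* Take unit weights and $\theta=0$, and let $u$ be the last base voter. Give the even late voters price 1 and everyone else price $k+1$. The budget is $k$. The briber can control all the even late ballots and no others, so she wins exactly if $\Phi$ is true.

*Weighted case.* Give the even late voters weight 2 and the odd ones weight 1. Let $u$ be an extra voter of weight 0, let $\theta=2k$, and allow $k$ bribes.

If $\Phi$ is true, the briber buys the even voters and follows Lemma 4.5. If $\Phi$ is false, the adversary follows Lemma 4.5 at the odd voters and never announces a ballot with $h$ first. To put weight $2k$ on $h$, the briber must buy exactly the even voters, and then $F=0$. So $p$ loses in either event. The priced, weighted case follows.

*Plain case.* Take unit weights, $\theta=0$, and $n=2$. Let $u$ be the last base voter, and leave the briber one bribe. For the $[k]$ version, do this by marking $k-1$ past voters as bribed, adding reserves if there are too few voters. By Proposition 4.2 and Lemma 4.5, the briber wins exactly if $\forall x_1\exists x_2\,\varphi$ is true. For $k=0$, take $n=1$ instead. ∎

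## 5 Online Bribery for Specific Systems: Scoring Rules

For a fixed scoring vector, the unweighted problems are in P [HHR19, Theorem 5.5]. The next theorem settles the weighted ones.

**Theorem 5.1.** *For each scoring vector $\alpha=(\alpha_1,\dots,\alpha_m)$, constructive and destructive online bribery have the following complexity.*

| Scoring vector | Weighted | Priced, weighted |
|---|---|---|
| $\alpha_1=\alpha_m$ | in P | in P |
| $\alpha_1>\alpha_2=\alpha_m$ | in P | NP-complete |
| $\alpha_1=\alpha_{m-1}>\alpha_m$, $m=3$ | $\mathrm{P}^{\mathrm{NP}[1]}$-complete | **PSPACE-complete** |
| $\alpha_1=\alpha_{m-1}>\alpha_m$, $m\ge4$ | **$\Delta^p_2$-complete** | **PSPACE-complete** |
| $\alpha_1>\alpha_{m-1}$ and $\alpha_2>\alpha_m$ | **PSPACE-complete** | **PSPACE-complete** |

*In the last three rows, the $[k]$ versions are coNP-complete for every $k\ge0$.*

The second row is Plurality up to rescaling, and the next two rows are Veto. The entries not in bold are from [HHR19, Theorems 5.3–5.6]. We prove the bold entries and the last sentence, along with the following result.

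**Theorem 5.2.** *For Borda with an unrestricted number of candidates, and for every $k\ge0$, the $[k]$ versions of the four problems with weights are $\Pi^p_{2k+1}$-complete.*

All PSPACE, $\Pi^p_{2k+1}$, and coNP upper bounds come from Theorem 4.1.

### 5.1 Two Results about Weighted Ballots

A *score game* is played like online bribery, with three changes. It starts from arbitrary integer scores, it has no current voter, and the adversary wins exactly if a designated candidate $c$ finishes with a highest score.

**Lemma 5.3.** *If $\alpha_1>\alpha_m$, score games reduce to both constructive and destructive online bribery with weights. The reduction preserves prices and the limit, and its running time is polynomial in $m$ as well.*

*Proof.* Choose $i$ with $a=\alpha_i-\alpha_{i+1}>0$. The $m$ cyclic shifts of a ballot give everyone the same score. Swapping positions $i$ and $i+1$ in one of them moves $a$ points between two candidates of our choice. Moving $a$ points to $x$ from every other candidate raises $x$ by $ma$ relative to the rest. So weighted past voters can create any vector of scores divisible by $ma$, up to a common additive constant.

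Multiply the initial scores and the future weights by $2ma$, and give $c$ another $ma$ points. Add a current voter of weight 0, and let every candidate but $c$ be desired. Now $c$ never ties, and it is the unique winner exactly when the adversary wins the score game. ∎

The next lemma lets a final block of voters check any efficiently testable property of the earlier ballots.

**Lemma 5.4.** *Let $r\ge2$, let $\gamma\in\{0,\dots,A\}^r$ be nonconstant, and let $\mathcal P$ be the set of its rearrangements. For $1\le t\le n$, let $Y_t$ be the set of vectors in $\{0,\dots,A\}^r$ with a given coordinate sum $\tau_t$. Let $F$ be a circuit on $Y_1\times\dots\times Y_n$, and let $B\subseteq\{1,\dots,n\}$.*

*In time polynomial in $r$, $A$, $n$, and the size of $F$, we can compute positive integers $w_1,\dots,w_{n'}$, with $n'\geq n$, and a vector $T\in\mathbb Z^r$ such that the following hold for all $y_1\in Y_1,\dots,y_n\in Y_n$.*

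*(a) For all $y_{n+1},\dots,y_{n'}\in\mathcal P$, the vector $\sum_{t\le n'}w_ty_t-T$ has coordinate sum 0.*

*(b) $F(y_1,\dots,y_n)=1$ if and only if $\sum_{t\le n'}w_ty_t=T$ for some $y_{n+1},\dots,y_{n'}\in\mathcal P$.*

*(c) $w_t\ge2w_{t'}$ whenever $t\in B$ and $t'\notin B$.*

*Proof.* Let $e_1,\dots,e_r$ be the unit vectors, and let $f_i=e_i-e_r$.

*Step 1: equations in 0/1 variables.* Each variable $\xi$ will have a *direction* $f$ of the form $e_i-e_j$, and will occur only in integer multiples of $\xi f$. For each $t\le n$, write

$$y_t-\tau_te_r=\sum_{i<r}\ \sum_{0\le \ell\le\log_2A}2^\ell\,\xi_{t,i,\ell}\,f_i.\tag{1}$$

This says that the $\xi_{t,i,\ell}$ are the binary digits of $y_t(i)$. For each digit variable $\xi$ with direction $f_i$, $1<i<r$, add new variables $\xi',\xi''$ and the equation

$$\xi f_i+\xi'(e_1-e_i)=\xi''f_1.\tag{2}$$

This says that $\xi=\xi'=\xi''$. Every digit is now available in direction $f_1$.

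The digits determine $y_1,\dots,y_n$, so we may regard $F$ as a NAND circuit on them. For each gate with inputs $\xi_1,\xi_2$, add an output variable $\xi_3$, a slack variable $\xi_4$, and the equation

$$(\xi_1+\xi_2+2\xi_3-\xi_4)f_1=2f_1.\tag{3}$$

This is solvable exactly when $\xi_3=\mathrm{NAND}(\xi_1,\xi_2)$. Finally, require $\xi f_1=f_1$ for the output variable $\xi$ of the circuit. The system is solvable exactly if $F(y_1,\dots,y_n)=1$.

*Step 2: replacing variables by members of $\mathcal P$.* Let $g$ be the least positive difference between two entries of $\gamma$. For each direction $f$, choose $q_f\in\mathcal P$ with $q_f+gf\in\mathcal P$. For each variable $\xi$ with direction $f$, introduce unknowns $y,y'\in\mathcal P$ and the equation

$$y+y'=2q_f+gf.\tag{4}$$

Its only solutions are $\{y,y'\}=\{q_f,q_f+gf\}$. To see this, note that all members of $\mathcal P$ have the same Euclidean norm, so the parallelogram law gives $\|y-y'\|^2=2g^2$. In the two coordinates where $f$ is nonzero, the average of $y$ and $y'$ is not an entry of $\gamma$. So $y$ and $y'$ differ by at least $g$ in both. They therefore differ by exactly $g$ there and agree elsewhere. Their coordinate sums are equal, so $y-y'=\pm gf$.

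Multiply the equations of Step 1 by $g$, and replace each $g\xi f$ by $y-q_f$.

*Step 3: making the members of $B$ heavy.* Add new unknowns $y_{i,\ell}\in\mathcal P$ and the equation

$$3g\sum_{t\in B}(y_t-\tau_te_r)+\sum_{i<r}\sum_{\ell=1}^{3nA}(y_{i,\ell}-q_{-f_i})=0.\tag{5}$$

This is always solvable. For each $i$, set exactly $3\sum_{t\in B}y_t(i)$ of the $y_{i,\ell}$ to $q_{-f_i}-gf_i$, and set the rest to $q_{-f_i}$.

*Step 4: merging the equations.* Rename the unknowns $y_{n+1},\dots,y_{n'}$. Write the equations as $\sum_ta_{\ell t}y_t=T_\ell$ for $0\le\ell\le L$. List those from Step 1 first, then those of type (4), and then (5). Each $y_t$ has a positive coefficient in the last equation containing it.

Choose an integer $K$ larger than $3\max|a_{\ell t}|$, and larger than the absolute value of any coordinate of any possible residual $\sum_ta_{\ell t}y_t-T_\ell$. Put

$$w_t=\sum_\ell a_{\ell t}K^\ell,\qquad T=\sum_\ell K^\ell T_\ell.$$

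Every residual has coordinate sum 0, which gives (a). If $\sum_t w_ty_t=T$, then reducing modulo successive powers of $K$ shows that every residual vanishes. The converse is immediate, so (b) holds.

In each $w_t$, the terms below $K^\ell$ sum to less than $K^\ell/3$ in absolute value. So all the weights are positive. Moreover, $w_t>\frac83K^L$ for $t\in B$, and $w_{t'}<\frac43K^L$ for $t'\notin B$. This gives (c). ∎

### 5.2 Borda and Beyond

Assume $\alpha_2>\alpha_m$. A ballot ranking $c$ first gives the other candidates a rearrangement of $(\alpha_2,\dots,\alpha_m)$. Let $\mathcal P$ be the set of these vectors. A ballot ranking $c$ last gives them a rearrangement of $(\alpha_1,\dots,\alpha_{m-1})$. Let $\mathcal Q$ be the set of those.

Define a game $\Gamma(B,F)$ with rounds $t=1,\dots,n$. If $t\in B$, the briber picks $y_t\in\mathcal Q$. Otherwise, the adversary picks $y_t\in\mathcal P$. The adversary wins if $F(y_1,\dots,y_n)=1$.

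**Lemma 5.5.** *In time polynomial in $m$, $\alpha_1$, $n$, and the size of $F$, we can construct an unpriced score game with $\|B\|$ bribes that has the same winner as $\Gamma(B,F)$.*

*Proof.* Apply Lemma 5.4 with $\gamma=(\alpha_2,\dots,\alpha_m)$ and $A=\alpha_1$. Let $\tau_t$ be the coordinate sum of the vectors available in round $t$. The voters have weights $w_1,\dots,w_{n'}$, in that order. The candidates other than $c$ start with the score vector $-T$, and $c$ starts with

$$-\alpha_m\sum_{t\in B}w_t-\alpha_1\sum_{t\notin B}w_t.$$

To *tidy* the ballot of voter $t$, move $c$ to the bottom if $t\in B$, and to the top otherwise. If all ballots are tidy, then $c$ finishes with 0 and the others finish with $\sum_tw_ty_t-T$. By Lemma 5.4(a), the adversary then wins exactly if $\sum_tw_ty_t=T$. Note also that moving $c$ up a ballot never reduces its lead over any candidate.

Suppose the briber wins $\Gamma(B,F)$. She buys exactly the voters in $B$, casts tidy ballots, and plays her strategy against the tidied versions of the other ballots. By Lemma 5.4(b), she wins the tidied election. Tidying only helped $c$, so she wins the real election too.

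Suppose the adversary wins $\Gamma(B,F)$. He always announces ballots with $c$ first, and he keeps track of an imagined election. In it, each voter outside $B$ casts the announced ballot, and each voter in $B$ casts the tidied version of the ballot it really cast. His strategy for $\Gamma(B,F)$, followed by the vectors from Lemma 5.4(b), wins the imagined election.

Let $\Delta=\alpha_1-\alpha_m$. Compare $c$'s real lead over any candidate with its imagined lead.

- A bribed voter in $B$ does not decrease the lead.
- An unbribed voter $t\in B$ increases it by at least $w_t\Delta$.
- A bribed voter $t'\notin B$ decreases it by at most $2w_{t'}\Delta$.

There are at most $\|B\|$ bribes, so voters of the third kind are no more numerous than voters of the second. By Lemma 5.4(c), the real lead is at least the imagined lead. So the adversary wins. ∎

*Proof of Theorem 5.2.* Given $\Phi$ with $n=2k+1$ blocks of $N$ bits, take $m=2N+1$ and let $B$ be the set of even rounds. Read $x_{t,j}=1$ exactly if $y_t(2j-1)>y_t(2j)$, and let $F=\neg\varphi$. Borda's entries are distinct, so either player can express any $N$-bit string. Hence the briber wins $\Gamma(B,F)$ exactly if $\Phi$ is true. Apply Lemmas 5.5 and 5.3. ∎

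*Proof of the last row and the last sentence of Theorem 5.1.* In the last row, the vectors in both $\mathcal P$ and $\mathcal Q$ are nonconstant. So either player can express one bit through the test $y_t(1)>y_t(2)$. The preceding proof, with $N=1$ and $n$ part of the input, gives PSPACE-hardness.

For the last sentence we need only $\alpha_2>\alpha_m$. Let $B$ consist of $k$ rounds that $F$ ignores. Let each other round supply one variable of $\varphi$, and let $F=\neg\varphi$. The briber wins exactly if $\varphi$ is a tautology. ∎

The same proof works when the voters in $B$, together with $u$, are a fixed coalition of manipulators. So online weighted coalitional manipulation [HHR14] is also PSPACE-complete for every vector in the last row.

### 5.3 Veto

Here a ballot simply vetoes its last candidate. Write $v(x)$ for the total weight vetoing $x$. The winners are the candidates who minimize $v$.

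#### 5.3.1 Veto without Prices

Let $D$ and $U$ be the sets of desired and undesired candidates. The problem is trivial if either is empty. For a set $X$ of candidates and a list $W$ of weights, let $\mu_X(W)$ be the largest value of $\min_{x\in X}v(x)$ obtainable by adding vetoes of weights $W$ to those already cast.

**Lemma 5.6.** *Suppose that the voters yet to announce have weights $w_1\ge\dots\ge w_n$, arriving in any order, and that $j\le n$ bribes remain. In the constructive case, the briber wins exactly if*

$$\mu_U(w_1,\dots,w_j)\ \ge\ \mu_D(w_{j+1},\dots,w_n).$$

*In the destructive case, the same holds with strict inequality.*

*Proof.* If the inequality holds, she buys the $j$ heaviest voters and distributes their vetoes optimally over $U$.

Otherwise, the adversary vetoes only members of $D$. This keeps $\min_Uv$ at most $\mu_U(w_1,\dots,w_j)$. He fixes an optimal assignment of $w_{j+1},\dots,w_n$ to $D$, and regards the indices $j+1,\dots,n$ as places to be filled.

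When a voter of weight $w$ arrives, he takes the least unfilled index $i$ with $w_i\le w$, if there is one. He announces a veto of the candidate assigned to $i$. Index $i$ becomes filled if that ballot stands.

Suppose an index $i$ is never filled. At least $i-j$ of the $i$ heaviest voters go unbribed, and each of them fills an index in $\{j+1,\dots,i-1\}$. This is impossible. So every index is filled, and $\min_Dv\ge\mu_D(w_{j+1},\dots,w_n)$. ∎

*Proof of the $\Delta^p_2$ entry of Theorem 5.1.* For the upper bound, try each possible action on $u$, and compute the two values in Lemma 5.6 by binary search with an NP oracle.

For hardness, we use the theorem of [HHR14] that constructive online weighted coalitional manipulation for 4-candidate Veto is $\Delta^p_2$-complete. In that problem, the remaining voters are divided in advance into manipulators, with weights $W_1$, and others, with weights $W_2$. We may assume $U\neq\emptyset$. Each side does best to veto only the other side's candidates, so the manipulators succeed exactly if $\mu_U(W_1)\ge\mu_D(W_2)$.

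Let $H$ exceed the total weight of all voters, and let $\ell$ be the length of $W_1$. Form $W_1'$ by adding $H$ to each weight in $W_1$ and appending $(\|U\|-1)\ell$ weights equal to $H$. We claim that

$$\mu_U(W_1')=\ell H+\mu_U(W_1).$$

Any distribution of $W_1$ over $U$ can be completed with the appended weights so that each member of $U$ receives exactly $\ell$ voters. Conversely, a distribution of $W_1'$ that is not balanced in this way leaves some member of $U$ with fewer than $\ell H$ vetoes. This proves the claim.

Use future voters with weights $W_1'$ and $W_2$, a current voter of weight 0, and a limit of $\|U\|\ell$ bribes. Add $\ell H$ past vetoes to each member of $D$. By Lemma 5.6, the briber wins exactly if the manipulators did.

For the destructive problem, also add one past veto to each member of $U$. For $m>4$, add desired candidates with so many past vetoes that they can never win. ∎

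#### 5.3.2 Veto with Prices

Theorem 5.6(3) of [HHR19] states that the priced, weighted problem for three candidates is in $\Delta^p_2$, and conjectures that it is $\Delta^p_2$-complete. The algorithm given there bribes one affordable set of maximum weight. However, two such sets need not be equally good.

For example, let $c$ be the only undesired candidate, and suppose the past vetoes on $a,b,c$ are $4,3,0$. Let the remaining weights be $1,4,2,3$, with prices equal to weights and a budget of 5. If the briber buys $\{1,4\}$, the other two voters can bring the totals to $6,6,5$, and $c$ wins alone. If she buys $\{2,3\}$, they cannot make $c$ the sole winner. We use this choice to encode the briber's bits.

*Proof of the priced Veto entries of Theorem 5.1.* We construct a score game on $a,b,c$. Any further candidates start with so many vetoes that they are irrelevant. The adversary wins exactly if $v(c)\le\min(v(a),v(b))$.

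Each player can proceed as though every bribed voter vetoes $c$ and every unbribed voter vetoes $a$ or $b$. If the opponent does otherwise, the player pretends that the veto went to $c$ or to $a$, respectively. The real differences $v(a)-v(c)$ and $v(b)-v(c)$ are then at least as favorable to that player as the pretended ones.

*Construction.* Let $\Phi$ have one-bit blocks. Apply Lemma 5.4 with $\gamma=(1,0)$, $A=5$, and $B=\emptyset$. Take $\tau_t=1$ for odd $t$ and $\tau_t=5$ for even $t$.

For odd $t$, the circuit reads $x_t=y_t(1)$. For even $t$, it reads $x_t=0$ if $y_t(1)\in\{1,4\}$, and $x_t=1$ if $y_t(1)\in\{2,3\}$. It outputs 0 if some even $t$ has $y_t(1)\in\{0,5\}$. Otherwise it outputs $\neg\varphi$.

Let $E$ be the set of even $t\le n$. The budget is $\kappa=5\sum_{t\in E}11^t$. Choose

$$H>|T(1)|+|T(2)|+5\sum_{t\le n'}w_t,$$

and let $J$ be least such that $R=2^J-1\ge2\kappa$. The voters arrive in the following order.

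1. For $t=1,\dots,n$, there is one voter of weight $w_t$ if $t$ is odd. If $t$ is even, there is a *group* of four voters, labeled $i=1,2,3,4$, with weights $i(11^tH+w_t)$ and prices $i\cdot11^t$.
2. Next come voters of weights $w_{n+1},\dots,w_{n'}$.
3. Last come *fillers* of weights $H,2H,\dots,2^{J-1}H$.

All voters outside the groups have price $\kappa+1$. The initial veto totals, which may be negative in a score game, are

$$v(a)=-2\kappa H-T(1),\qquad v(b)=-(R-\kappa)H-T(2),\qquad v(c)=-\kappa H-5\sum_{t\in E}w_t.$$

*Regular plays.* Call a play *regular* if the bribed labels in each group are $\{1,4\}$ or $\{2,3\}$. By uniqueness of base-11 representations, the briber spends exactly $\kappa$ in a regular play and at most $\kappa-1$ in any other.

Consider a regular play. For $t\in E$, let $y_t$ record the sums of the labels in group $t$ that veto $a$ and $b$. For every other $t\le n'$, let $y_t$ be $(1,0)$ or $(0,1)$ according to whether the corresponding voter vetoes $a$ or $b$. Let $XH$ be the total of the $H$-terms in the weights that veto $a$. At the end,

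$$v(c)=0,\qquad (v(a),v(b))=(X-2\kappa)H\cdot(1,-1)+\sum_{t\le n'}w_ty_t-T.$$

By Lemma 5.4(a), $v(a)+v(b)=0$, so the adversary wins exactly if both are 0. By the choice of $H$, this happens exactly if $X=2\kappa$ and $\sum_tw_ty_t=T$.

*If $\Phi$ is true.* The briber plays regularly and follows her strategy for $\Phi$. She leaves $\{1,4\}$ unbribed to choose $x_t=0$, and leaves $\{2,3\}$ to choose $x_t=1$. Either some $y_t(1)$ with $t\in E$ is 0 or 5, or the circuit reads the bits she intended. In both cases $F=0$, so she wins by Lemma 5.4(b).

*If $\Phi$ is false.* In each group, the adversary announces vetoes of $a$ for labels 1 and 2, and vetoes of $b$ for labels 3 and 4. A regularly played group then has $y_t(1)\in\{1,2\}$. While the play remains regular, he follows his strategy for $\Phi$ at the odd voters and then uses the vectors from Lemma 5.4(b). Once it is irregular, he assigns those voters to $a$ or $b$ arbitrarily.

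In either event he uses the fillers to make $X=2\kappa$. This is possible because the groups contribute between 0 and $2\kappa$ to $X$, and the fillers can contribute any number from 0 to $R$.

If the play is regular, he wins by the criterion above. Otherwise the briber has spent at most $\kappa-1$, and so

$$v(a)\ge-T(1),\qquad v(b)\ge-T(2),\qquad v(c)\le-H+5\sum_{t\in E}w_t.$$

By the choice of $H$, he wins here too.

Thus the briber wins exactly if $\Phi$ is true. Lemma 5.3 transfers this to the constructive and destructive problems, which completes the proof of Theorem 5.1. ∎

## 6 Open Questions

Our unweighted lower bounds use STV with a fixed tie-breaking order, which is anonymous but not neutral. Borda is both, but our bounds for it use binary weights. We do not know whether a natural system that is both neutral and anonymous, and has an easy winner problem, attains the general upper bounds with prices alone. In particular, we leave open the complexity of priced, unweighted online bribery for Borda with an unrestricted number of candidates.
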